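# A short proof of the deltoid mating theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Lyubich, Makarov and Mukherjee proved that the Schwarz reflection of the deltoid is the unique conformal mating of $\bar z^2$ with the ideal triangle group, and that its limit set is a conformally removable Jordan curve. We give a short proof that uses only classical function theory. The three rays from the cusps cut the exterior of the deltoid into convex sets, on which the inverse branches satisfy a Euclidean contraction inequality that remains valid at the cusps. This one inequality leads both to the Jordan curve and to its removability.

## 1. Introduction

### The theorem

Let $\mathbb D$ be the unit disc, $\mathbb T=\partial\mathbb D$, $\mathbb D^*=\widehat{\mathbb C}\setminus\overline{\mathbb D}$ and $\omega=e^{2\pi i/3}$. The map $\varphi(w)=w+\frac1{2w^2}$ commutes with multiplication by $\omega$ and satisfies

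$$\varphi(u)-\varphi(w)=(u-w)\Big(1-\frac1{2uw^2}-\frac1{2u^2w}\Big).\tag{1}$$

For $|u|,|w|\ge1$ the last factor vanishes only if $uw^2=u^2w=1$, which forces $u=w$. So $\varphi$ is injective on $\overline{\mathbb D^*}$.

Put $\Omega=\varphi(\mathbb D^*)$. The *deltoid* is $T=\widehat{\mathbb C}\setminus\Omega$. Its cusps are $p_j=\frac32\omega^j$ for $j=0,1,2$, and $T^0$ denotes $T$ without its cusps. The *Schwarz reflection*

$$\sigma:\overline\Omega\to\widehat{\mathbb C},\qquad \sigma(\varphi(w))=\varphi(1/\bar w)=\frac1{\bar w}+\frac{\bar w^2}2\qquad(|w|\ge1),$$

is continuous, is antiholomorphic in $\Omega$, and fixes $\partial T$ pointwise. The *tiling set* is $T^\infty=\bigcup_{n\ge0}\sigma^{-n}(T^0)$. The *basin of infinity* $A$ is the set of points whose iterates are all defined and tend to $\infty$.

Let $\Pi\subset\mathbb D$ be the ideal triangle with vertices $1,\omega,\omega^2$, taken closed in $\mathbb D$. Let $\rho_j$ be the reflection in the side opposite $\omega^j$, and let $\Pi_j$ be the component of $\mathbb D\setminus\Pi$ cut off by that side. The two maps to be mated are

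$$\rho:\overline{\mathbb D}\setminus\operatorname{int}\Pi\to\overline{\mathbb D},\quad \rho=\rho_j\text{ on }\overline{\Pi_j},\qquad\text{and}\qquad f_0:\overline{\mathbb D^*}\to\overline{\mathbb D^*},\quad f_0(z)=\bar z^2 .$$

They are glued by the orientation-preserving homeomorphism $\mathcal E$ of $\mathbb T$ with $\mathcal E(1)=1$ and $\mathcal E\circ\rho=f_0\circ\mathcal E$. Its existence will come out of our proof. It is unique because an orientation-preserving homeomorphism that fixes $1$ and commutes with $f_0$ fixes all $2^n$-th roots of unity.

Let $X$ be the sphere obtained from $\overline{\mathbb D}\sqcup\overline{\mathbb D^*}$ by identifying $\zeta\in\partial\mathbb D$ with $\mathcal E(\zeta)\in\partial\mathbb D^*$. The maps $\rho$ and $f_0$ together define the *topological mating* $\eta:X\setminus\operatorname{int}\Pi\to X$.

A compact set is *conformally removable* if every homeomorphism of $\widehat{\mathbb C}$ that is conformal off the set is a Möbius map.

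**Theorem** (Lee–Lyubich–Makarov–Mukherjee [1, Theorem 1.1]).

1. *We have $\widehat{\mathbb C}=T^\infty\sqcup\Gamma\sqcup A$, where $\Gamma=\partial T^\infty=\partial A$ is a conformally removable Jordan curve.*
2. *The map $\sigma$ is the unique conformal mating of $\rho$ and $f_0$. That is, there is a homeomorphism $H:X\to\widehat{\mathbb C}$, conformal on $\mathbb D$ and on $\mathbb D^*$, with $H(X\setminus\operatorname{int}\Pi)=\overline\Omega$ and $H\circ\eta=\sigma\circ H$. The complex structure that $H$ induces on $X$ is the only one extending those of $\mathbb D$ and $\mathbb D^*$.*

### Earlier proofs

The proof in [1, §4] has two hard steps. The first is local connectivity of $\partial T^\infty$. It uses Puiseux expansions and parabolic dynamics at the cusps, puzzle pieces, and separate arguments for cusps and radial points. The second shows that $T^\infty$ is a John domain, using a shadowing lemma for hyperbolic geodesics and a stopping-time argument. Removability then follows from a theorem of Jones [2]. Lazebnik, Makarov and Mukherjee [3] extended the mating statement to higher degrees.

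A second route is David surgery. Lodge, Lyubich, Merenkov and Mukherjee [4, §9] showed that $\mathcal E^{-1}$ extends to a David homeomorphism of the disc. Lyubich, Merenkov, Mukherjee and Ntalampekos [5] developed this into a general theory of mating and removability. That route needs distortion estimates for the circle conjugacy, a David extension theorem, David's integrability theorem and Sobolev removability.

Ivrii, Lin, Rohde and Sygal [6] obtained the mating as a limit of conformally balanced trees, using modulus estimates. They prove a partial form of removability, for homeomorphisms that also satisfy a geometric condition on the image side.

### What is new

The theorem is known; the contribution is a simpler proof of all of it.

- The identity $|\bar\partial\sigma(\varphi(w))|=|w|$ is used in [1] to obtain expansion away from the cusps. We combine it with *convexity* of the three Markov pieces to get a global inequality for the inverse branches (Lemma 2). This replaces the local analysis at the cusps, the puzzles and the proof of local connectivity.
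- The same inequality and Koebe's theorem show that the squared diameters of all the pieces have finite sum (Lemma 5). This replaces the John property and the David theory.

We use no result from [1]–[6] and no removability theorem. Beyond basic real and complex analysis, we use only the Jordan curve theorem, the Riemann mapping and uniformization theorems, Carathéodory's extension theorem for Jordan domains, and Koebe's distortion theorem.

Several ideas are borrowed. Coding an attractor of weak contractions is standard [7], and so is splitting a parabolic block off a word [8]. Proposition 6 is the shadow argument of Jones and Smirnov [9], run on a tree of points instead of Whitney squares and proved here in full. A related argument with square-summable shadows gives the partial removability in [6, §2.3].

Our method uses the explicit form of $\varphi$. It does not address the John property itself, or the circle-and-cardioid family also studied in [1].

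**Conventions.** The letters $j,k,l$ denote $0,1,2$ in some order. For antiholomorphic $F$ we write $|F'|$ for $|\bar\partial F|$. The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of the points and words involved.

## 2. Three convex sets and three contractions

Let $S_j$ be the open sector of angle $2\pi/3$ between the half-lines $\omega^k\mathbb R_+$ and $\omega^l\mathbb R_+$. Put

$$R_j=\omega^j[\tfrac32,\infty),\qquad \gamma_j=\varphi(S_j\cap\mathbb T),\qquad \Omega_j=\varphi(S_j\cap\mathbb D^*).$$

The map $\varphi$ sends each of $\omega^j(0,1]$ and $\omega^j[1,\infty)$ bijectively onto $R_j$. Hence $\sigma$ maps each ray $R_j$ bijectively onto itself.

The plane is the disjoint union of $\operatorname{int}T$, the three open sides $\gamma_j$, the three rays $R_j$ and the three domains $\Omega_j$. The closure of $\Omega_j$ in $\mathbb C$ and its complement are

$$B_j=\Omega_j\cup\gamma_j\cup R_k\cup R_l,\qquad U_j=\mathbb C\setminus B_j .$$

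Note that

$$B_k\cap B_l=R_j,\qquad R_j\cap B_j=\emptyset,\qquad \operatorname{int}T\cup\Omega_k\cup\Omega_l\subset U_j.\tag{2}$$

**Lemma 1.**

(a) *The map $\sigma|_{\Omega_j}$ extends to an anticonformal involution $s_j$ of $V_j=\mathbb C\setminus(R_k\cup R_l)$, which fixes $\gamma_j$ pointwise and exchanges $\Omega_j$ with $U_j=\varphi(S_j\cap\mathbb D)$.*

(b) *The map $\sigma:B_j\to\mathbb C\setminus\Omega_j=T\cup B_k\cup B_l$ is a homeomorphism. Its inverse $g_j$ equals $s_j$ on $U_j$, and $|g_j'(\varphi(u))|=|u|$ for $u\in S_j\cap\mathbb D$.*

(c) *The sets $\Omega_j$ and $B_j$ are convex.*

*Proof.* (a) For $x\ge\frac32$ the cubic equation $\varphi(u)=x$ has two positive roots, counted with multiplicity, so all its roots are real. By symmetry $\varphi^{-1}(R_k)\subset\omega^k\mathbb R$, and this line misses $S_j$. Thus $\varphi(S_j)\subset V_j$.

Since $\varphi$ maps $\partial S_j$ into $R_k\cup R_l\cup\{\infty\}$, the map $\varphi:S_j\to V_j$ is proper, hence onto. There are three disjoint sectors and $\deg\varphi=3$, so each of these three maps has degree one. Now use $\varphi$ to transport the involution $u\mapsto1/\bar u$ from $S_j$ to $V_j$.

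(b) The map is bijective by (a) and the invariance of the rays. It is continuous on the compact set $B_j\cup\{\infty\}$ and fixes $\infty$, so it is a homeomorphism. Finally, $\overline{g_j(\varphi(u))}=u^{-1}+u^2/2$, and the derivative of this expression is $u-u^{-2}=u\varphi'(u)$.

(c) By symmetry take $j=2$. The boundary of $\Omega_2$ comes in along $R_0$, follows $\varphi(e^{it})$ for $0<t<2\pi/3$, and leaves along $R_1$, with $\Omega_2$ on its right. We have

$$\frac{d}{dt}\varphi(e^{it})=-2\sin(3t/2)\,e^{-it/2}.$$

So the unit tangent is first $-1$, then $-e^{-it/2}$, and finally $-e^{-i\pi/3}=\omega$. It turns continuously and monotonically to the right, through a total angle $\pi/3$. After a rotation, $\Omega_2$ is therefore the region below the graph of a concave function. ∎

Let $\Delta=\{|z|\le4\}$. If $z=\varphi(w)$ with $|w|\ge1$ and $|z|\ge4$, then $|w|\ge|z|-\frac12$ and

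$$|\sigma(z)|\ge\tfrac12|w|^2-1\ge|z|+1 .$$

Writing $P_j$ for the compact convex set $B_j\cap\Delta$, we conclude that

$$\widehat{\mathbb C}\setminus\Delta\subset A,\qquad g_j(\Delta\setminus\Omega_j)\subset P_j.\tag{3}$$

**Lemma 2 (contraction).** *There is $c>0$ such that, for $j\ne k$ and distinct $z,z'\in P_k$,*

$$\frac1{|g_j(z)-g_j(z')|}\ \ge\ \frac1{|z-z'|}+c .$$

*Proof.* Let $x\in\Omega_k\cap\Delta$, and let $\delta(x)$ be its distance to the nearest cusp. Write $x=\varphi(u)=\varphi(w)$ with $u\in S_j\cap\mathbb D$ and $|w|>1$.

Then $u$ and $w$ are two of the roots of $t^3-xt^2+\frac12$. All three roots are bounded, since $|x|\le4$. The product of their squared differences is the discriminant

$$2x^3-\tfrac{27}4=2(x-p_0)(x-p_1)(x-p_2).$$

The cusps are more than $2$ apart, so this has modulus at least $2\delta(x)$. Hence $\delta(x)\lesssim|u-w|^2$.

By (1) we have $u+w=2u^2w^2$. The parallelogram law gives

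$$|u-w|^2=2|u|^2+2|w|^2-4|u|^4|w|^4\le4|w|^4(1-|u|^4)\lesssim1-|u| .$$

By Lemma 1(b), there is therefore $c_1>0$ with

$$|g_j'(x)|\le1-c_1\delta(x)\qquad(x\in\Omega_k\cap\Delta).$$

Now let $z,z'\in\Omega_k\cap\Delta$ and $d=|z-z'|$. By convexity the segment $[z,z']$ lies in $\Omega_k\cap\Delta$. The part of it within $d/12$ of a cusp has length at most $d/2$, so the integral of $\delta$ over the segment is at least $d^2/24$. With $c=c_1/24$ we get

$$|g_j(z)-g_j(z')|\le d(1-cd).$$

By continuity this holds on all of $P_k$. The left side is positive for $z\neq z'$, so we may take reciprocals and use $1/(1-cd)\ge1+cd$. ∎

A *word* is a finite or infinite sequence of letters from $\{0,1,2\}$ in which adjacent letters differ. Greek letters $\alpha,\beta$ denote finite words, nonempty unless stated otherwise, and $|\alpha|$ is the length of $\alpha$. For $\alpha=j_1\dots j_n$ put

$$g_\alpha=g_{j_1}\circ\dots\circ g_{j_n},\qquad P_\alpha=g_{j_1}\circ\dots\circ g_{j_{n-1}}(P_{j_n}).$$

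The map $g_\alpha$ is continuous and injective on $\mathbb C\setminus\Omega_{j_n}$. It is conformal or anticonformal on $U_{j_n}$, because $g_j(U_j)=\Omega_j\subset U_k$.

The *pieces* $P_\alpha$ are nonempty and compact. By (3) they are nested, in the sense that $P_{\alpha k}\subset P_\alpha$, and

$$P_\alpha=\{z:\ \sigma^{m-1}(z)\in P_{j_m}\text{ for }1\le m\le n\}.$$

Applying Lemma 2 $n-1$ times gives

$$\operatorname{diam}P_\alpha\lesssim1/|\alpha| .\tag{4}$$

## 3. The Jordan curve

At each point of $T^0$ the map $\sigma$ is either undefined or has a fixed point, so $T^\infty$ and $A$ are disjoint. We *define* $\Gamma=\widehat{\mathbb C}\setminus(T^\infty\cup A)$. This set contains the cusps.

**Proposition 3.** *The set $\Gamma$ is a Jordan curve, and its complementary components are $T^\infty$ and $A$. In particular $\Gamma=\partial T^\infty=\partial A$.*

*Proof.* Let $\Sigma$ be the compact space of infinite words. Call $j_1j_2\ldots\in\Sigma$ an *itinerary* of $z$ if $\sigma^{m-1}(z)\in P_{j_m}$ for all $m$. By (4), each infinite word is an itinerary of exactly one point, and the resulting map $\pi:\Sigma\to\mathbb C$ is continuous.

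*The image of $\pi$ is $\Gamma$.* The orbit of a point of $\Gamma$ is defined for all time and stays in $\Delta\setminus T^0$. Since $\sigma(B_j)\setminus T^0\subset B_k\cup B_l$, we can choose an itinerary for it letter by letter.

Conversely, a point with an itinerary has a bounded orbit, so it is not in $A$. If its orbit met $T^0$, it would land on some $\gamma_j$ and stay there. This is impossible, because $\gamma_j$ misses $B_k\cup B_l$ and adjacent letters differ.

*The fibres of $\pi$.* Two distinct words have the same image exactly when they have the form

$$\alpha\,klkl\ldots\qquad\text{and}\qquad\alpha\,lklk\ldots,\tag{5}$$

with $\alpha$ possibly empty. Indeed, suppose that $z$ has itineraries $\alpha k\ldots$ and $\alpha l\ldots$. Then $\sigma^{|\alpha|}(z)\in B_k\cap B_l=R_j$. This ray is invariant and misses $B_j$, so the letter $j$ occurs in neither tail. Conversely, both words in (5) are itineraries of $g_\alpha(p_j)$, where $g_\emptyset=\mathrm{id}$.

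*Comparison with the circle.* Let $I_j=\mathbb T\cap\overline{S_j}$. The map $f_0$ sends $I_j$ homeomorphically onto $I_k\cup I_l$ and doubles arc length. So $f_0$-itineraries with respect to these arcs define a continuous surjection $\pi_0:\Sigma\to\mathbb T$.

The argument just given, with the fixed point $\omega^j$ in place of both $R_j$ and $p_j$, shows that $\pi_0$ also identifies exactly the pairs (5). Thus $\pi$ and $\pi_0$ are quotient maps with the same fibres, and $\Gamma$ is homeomorphic to $\mathbb T$.

*The complement.* We check that $A$ and $T^\infty$ are open. An orbit in $A$ stays in the open set $\Omega$, where $\sigma$ is continuous, and enters the open set $\widehat{\mathbb C}\setminus\Delta\subset A$. So $A$ is open.

An orbit in $T^\infty$ stays in $\Omega$ until it enters $T^0$. It therefore suffices to show that $T^\infty$ contains a neighbourhood of each $x\in\gamma_j$. Points near $x$ lie in $T^0\cup\Omega_j$. If $z\in\Omega_j$ is near $x$, then $\sigma(z)$ is near $x$ and outside $\Omega_j$, so $\sigma(z)\in T^0$.

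Thus $T^\infty$ and $A$ partition $\widehat{\mathbb C}\setminus\Gamma$ into two nonempty open sets. By the Jordan curve theorem they are its two components, and each has boundary $\Gamma$. ∎

## 4. The mating

By Proposition 3 and Carathéodory's theorem, there are homeomorphisms

$$\psi:\overline{\mathbb D}\to T^\infty\cup\Gamma,\qquad\chi:\overline{\mathbb D^*}\to A\cup\Gamma,$$

conformal in the interiors, with $\psi(0)=0$, $\chi(\infty)=\infty$ and $\psi(1)=\chi(1)=p_0$.

**Proposition 4.** *We have $\psi(\Pi)=T^0$, $\ \psi\circ\rho=\sigma\circ\psi$ and $\chi\circ f_0=\sigma\circ\chi$. Moreover, each $T^\infty\cap U_j$ is connected.*

*Proof.* The domain $T^\infty$ is invariant under multiplication by $\omega$. Uniqueness of the Riemann map gives $\psi(\omega\zeta)=\omega\psi(\zeta)$, so $\psi(\omega^j)=p_j$.

The rays are invariant and miss $T^0$, so $T^\infty\subset V_j$. For each $z\in V_j$, the map $\sigma$ sends one of the points $z$, $s_j(z)$ to the other. Hence $s_j$ preserves $T^\infty$.

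Then $\psi^{-1}\circ s_j\circ\psi$ is an anticonformal automorphism of $\mathbb D$ with fixed points, so it is the reflection in a geodesic. That geodesic is $\psi^{-1}(\gamma_j)$, which ends at $\omega^k$ and $\omega^l$. Therefore $\psi^{-1}\circ s_j\circ\psi=\rho_j$.

In particular $T^\infty\setminus\gamma_j$ has exactly two components. They must be the disjoint nonempty open sets $T^\infty\cap\Omega_j$ and $T^\infty\cap U_j$. The second contains $0$, so $\psi(\Pi_j)=T^\infty\cap\Omega_j$. It follows that $\psi(\Pi)=T^0$. It also follows that $\psi\circ\rho=\sigma\circ\psi$ on $\Pi_j$, and by continuity on $\overline{\Pi_j}$.

Next, $F=\chi^{-1}\circ\sigma\circ\chi$ is a continuous self-map of $\overline{\mathbb D^*}$. It is antiholomorphic in the interior and maps $\mathbb T$ into $\mathbb T$. Like $\sigma$, it has a double pole at $\infty$ and no other pole. So $\overline{F(\zeta)}/\zeta^2$ is holomorphic and zero-free on $\mathbb D^*$, including at $\infty$, and has modulus one on $\mathbb T$. By the maximum principle it is constant. Since $F(1)=1$, we get $F=f_0$. ∎

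The map $\chi^{-1}\circ\psi|_{\mathbb T}$ preserves orientation, fixes $1$ and conjugates $\rho$ to $f_0$. It is therefore $\mathcal E$. Hence $\psi$ and $\chi$ glue to a homeomorphism $H:X\to\widehat{\mathbb C}$, conformal on both discs, with $H(X\setminus\operatorname{int}\Pi)=\overline\Omega$ and $H\circ\eta=\sigma\circ H$.

## 5. Removability and uniqueness

Let $D=\{|z|<\frac12\}$. Since $|\varphi|\ge\frac12$ on $\overline{\mathbb D^*}$, we have $D\subset\operatorname{int}T$. By (3), $g_\alpha(D)\subset P_\alpha$.

The orbit of a point of $g_{j_1\dots j_n}(D)$ visits $\Omega_{j_1},\dots,\Omega_{j_n}$ and then stops in $\operatorname{int}T$. So the point determines the word, and

$$\text{the sets }g_\alpha(D)\text{ are pairwise disjoint subsets of }\Delta.\tag{6}$$

We use Koebe's distortion theorem in the following form. *Let $W\subset\mathbb C$ be a domain containing $D$, and let $K\subset W$ be compact. Every injective holomorphic or antiholomorphic map $F:W\to\mathbb C$ satisfies*

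$$|F(z)-F(z')|^2\le C(W,K)\,|z-z'|^2\operatorname{area}F(D)\qquad(z,z'\in K).\tag{7}$$

Indeed, on each compact subset of $W$ the theorem makes $|F'|$ comparable to $|F'(0)|$, uniformly in $F$. This gives both $|F(z)-F(z')|\lesssim|F'(0)|\,|z-z'|$ on $K$ and $|F'(0)|^2\lesssim\operatorname{area}F(D)$.

**Lemma 5.** *We have $\sum_\alpha(\operatorname{diam}P_\alpha)^2<\infty$. In particular, $\Gamma$ has zero area.*

*Proof.* First, $P_{kl}\subset U_j$. Otherwise a point of $P_{kl}$ would lie in $B_k\cap B_j=R_l$, and its image under $\sigma$ would lie in $R_l\cap B_l=\emptyset$. So $K_j=P_{kl}\cup P_{lk}$ is a compact subset of $U_j$.

Call a word *alternating* if it uses at most two letters. There are at most six alternating words of each length, so by (4) their total contribution to the sum is finite.

Write any other word as $\alpha\beta$, where $\beta$ is its longest alternating suffix. Then $|\beta|\ge2$. If $\beta$ uses the letters $k,l$, then $\alpha$ ends in $j$ and $P_\beta\subset K_j$. Since $P_{\alpha\beta}=g_\alpha(P_\beta)$, applying (7) with $W=U_j$, $K=K_j$ and $F=g_\alpha$ gives

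$$(\operatorname{diam}P_{\alpha\beta})^2\lesssim(\operatorname{diam}P_\beta)^2\operatorname{area}g_\alpha(D).$$

The first factor on the right is summable over alternating $\beta$, as we just saw. The second is summable over $\alpha$ by (6). This proves the first claim.

The pieces with $|\alpha|=n$ cover $\Gamma$, and their total area tends to $0$ as $n\to\infty$. So $\Gamma$ has zero area. ∎

**Proposition 6.** *The curve $\Gamma$ is conformally removable.*

*Proof.* Let $h$ be a homeomorphism of $\widehat{\mathbb C}$ that is conformal off $\Gamma$. After composing with a Möbius map, we may assume $h(\infty)=\infty$.

*Step 1: the increments of $h$ along the tree of words are square summable.* Put $z_\alpha=g_\alpha(0)\in P_\alpha$. For a word $\beta=\alpha k$ of length at least $2$, let

$$a_\beta=|h(z_\beta)-h(z_\alpha)| .$$

If $\alpha$ ends in $j$, then $g_\alpha$ maps the domain $W=T^\infty\cap U_j$ into $T^\infty$. So (7) applies to $F=h\circ g_\alpha$ with $K=\{0,g_k(0)\}$. It gives $a_{\alpha k}^2\lesssim\operatorname{area}h(g_\alpha(D))$. By (6) and the injectivity of $h$,

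$$\sum_\beta a_\beta^2\lesssim\operatorname{area}h(\Delta)<\infty .$$

*Step 2: for almost every horizontal line $L$, the set $h(L\cap\Gamma)$ has zero length.* Here length means one-dimensional Hausdorff measure.

Set $a_\beta(L)=a_\beta$ if $L$ meets $P_\beta$, and $a_\beta(L)=0$ otherwise. Let $L_y=\mathbb R+iy$. By Step 1, Lemma 5 and the Cauchy–Schwarz inequality,

$$\int_{\mathbb R}\sum_\beta a_\beta(L_y)\,dy\le\sum_\beta a_\beta\operatorname{diam}P_\beta<\infty .$$

So $\sum_\beta a_\beta(L)<\infty$ for almost every $L$. Fix such a line and an integer $n\ge1$.

Let $x\in L\cap\Gamma$, choose an itinerary of $x$, and let $\alpha$ be its prefix of length $n$. For every longer prefix $\beta$, the piece $P_\beta$ contains $x$, so it meets $L$. Also $z_\beta\to x$ along these prefixes, by (4). Continuity of $h$ and the triangle inequality give

$$|h(x)-h(z_\alpha)|\le r_\alpha:=\sum_{\beta\text{ properly extends }\alpha}a_\beta(L).$$

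Thus $h(L\cap\Gamma)$ is covered by the closed discs with centres $h(z_\alpha)$ and radii $r_\alpha$, where $|\alpha|=n$. These radii have sum $\sum_{|\beta|>n}a_\beta(L)$, which tends to $0$ as $n\to\infty$.

*Step 3: $h$ is holomorphic.* For every rectangle $Q$ we have $\iint_{Q\setminus\Gamma}|h'|^2\le\operatorname{area}h(Q)<\infty$. Hence $|h'|$, extended by zero on $\Gamma$, is locally integrable on almost every horizontal line.

Let $[z,z']$ be a segment of such a line for which Step 2 also holds. Its image is connected, so

$$|h(z)-h(z')|\le\operatorname{length}h([z,z'])\le\int_{[z,z']\setminus\Gamma}|h'| .$$

So $h$ is locally absolutely continuous on almost every horizontal line. The same argument applies to vertical lines.

Since $\Gamma$ has zero area, the Cauchy–Riemann equation $h_y=ih_x$ holds almost everywhere. For every rectangle $Q$ with sides parallel to the axes, Fubini's theorem now gives

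$$\oint_{\partial Q}h\,dz=\iint_Q(ih_x-h_y)\,dx\,dy=0 .$$

By Morera's theorem $h$ is entire. Being injective, it is affine. ∎

**Proof of the Theorem.** Part 1 is Propositions 3 and 6. The homeomorphism $H$ of part 2 was constructed in Section 4.

For uniqueness, consider any complex structure on $X$ that extends those of $\mathbb D$ and $\mathbb D^*$. By the uniformization theorem it is induced by a homeomorphism $H_1:X\to\widehat{\mathbb C}$, which is conformal on both discs. Then $H_1\circ H^{-1}$ is a homeomorphism of $\widehat{\mathbb C}$ that is conformal off $\Gamma$. By Proposition 6 it is a Möbius map. So the two complex structures coincide, and $H_1\circ\eta\circ H_1^{-1}$ is Möbius conjugate to $\sigma$. ∎

## References

[1] S.-Y. Lee, M. Lyubich, N. G. Makarov and S. Mukherjee, *Dynamics of Schwarz reflections: the mating phenomena*, Ann. Sci. Éc. Norm. Supér. (4) 56 (2023); arXiv:1811.04979.

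[2] P. W. Jones, *On removable sets for Sobolev spaces in the plane*, in: Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton University Press, 1995.

[3] K. Lazebnik, N. G. Makarov and S. Mukherjee, *Bers slices in families of univalent maps*, arXiv:2007.02429.

[4] R. Lodge, M. Lyubich, S. Merenkov and S. Mukherjee, *On dynamical gaskets generated by rational maps, Kleinian groups, and Schwarz reflections*, arXiv:1912.13438.

[5] M. Lyubich, S. Merenkov, S. Mukherjee and D. Ntalampekos, *David extension of circle homeomorphisms, welding, mating, and removability*, arXiv:2010.11256.

[6] O. Ivrii, P. Lin, S. Rohde and E. Sygal, *Shapes of infinite conformally balanced trees*, arXiv:2310.20627.

[7] M. Hata, *On the structure of self-similar sets*, Japan J. Appl. Math. 2 (1985), 381–414.

[8] R. D. Mauldin and M. Urbański, *Parabolic iterated function systems*, Ergodic Theory Dynam. Systems 20 (2000), 1423–1447.

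[9] P. W. Jones and S. K. Smirnov, *Removability theorems for Sobolev functions and quasiconformal maps*, Ark. Mat. 38 (2000), 263–279.
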